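\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\loc}{\mathrm{loc}}

\title[Extinction profiles of the Yamabe flow]{Extinction profiles of the non-compact Yamabe flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daskalopoulos, King and Sesum showed that the singularity of a conformally flat Yamabe flow with a cylindrical end is modeled on a soliton selected by the second order behavior of the initial data at infinity. We give a short proof of their theorems, including the construction of the solitons. One change of variables reduces the second order asymptotics of the solitons to a sign check on the sides of a rectangle. One weighted $L^1$ estimate, followed by a truncation of the data, gives the convergence. At one endpoint the original statement needs a correction, and we prove the corrected version.
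\end{abstract}

\maketitle

\section{Introduction}

Let $g=u^{4/(N+2)}dx^2$ be a metric on $\R^N$, $N\ge3$, moving by the {\em Yamabe flow} $\partial_tg=-Rg$. After time is multiplied by a constant, $u$ solves
\begin{equation}\label{fd}
u_t=\Delta u^m,\qquad u(\cdot,0)=u_0\ge0,\qquad m=\frac{N-2}{N+2}.
\end{equation}
We are interested in the singularity that forms when a {\em cylindrical end} of the metric collapses.

On closed manifolds the normalized flow converges in great generality; see \cite{Ye,Br}. On $\R^N$, self-similar extinction was studied formally by King \cite{K}, and convergence to the explicit Barenblatt solutions was proved in \cite{DS,BBDGV}. Daskalopoulos, King and Sesum \cite{DKS} found that a whole continuum of solitons occurs as singularity models. Hui \cite{H} and Hui and Kim \cite{HK} extended their analysis to other exponents $m$. Here we reprove the five theorems of \cite{DKS}, using no result of that paper or of its extensions.

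Throughout,
\[
k=\frac{N-2}2,\qquad \theta=k+2,\qquad n=1-m=\frac2\theta,\qquad C^*=2mk .
\]
Fix $T>0$. The shrinking cylinder and its profile are
\[
\C(x,t)=\Big(\frac{C^*(T-t)}{|x|^2}\Big)^{1/n},\qquad \bar\C(y)=\Big(\frac{C^*}{|y|^2}\Big)^{1/n}.
\]
Let $\beta>0$ and $\alpha=(1+2\beta)/n$. The function $|T-t|^\alpha f(x|T-t|^\beta)$ solves the equation in \eqref{fd} exactly when
\begin{equation}\label{ell}
\Delta f^m+\varepsilon(\alpha f+\beta y\cdot\nabla f)=0 .
\end{equation}
Here $\varepsilon=1$ for $t<T$ (a {\em shrinker}) and $\varepsilon=-1$ for $t>T$ (an {\em expander}). Put
\[
\beta_0=\frac2{\sqrt{N-2}},\qquad \beta_1=\frac1{2m}\ge\beta_0,\qquad P(\gamma)=\gamma^2-2k\beta\gamma+2k .
\]
Then $N\beta-\alpha=k(\beta-\beta_1)$. For $\beta>\beta_0$ the polynomial $P$ has two roots $0<\gamma_1<\sqrt{2k}<\gamma_2$. Since $P(2)=4k(\beta_1-\beta)$ and $P(k)=2k^2(\beta_1-\beta)$, we have the following cases:
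\begin{itemize}
\item[(a)] $\beta>\beta_1$; both $2$ and $k$ lie in $(\gamma_1,\gamma_2)$.
\item[(b)] $N>6$ and $\beta_0<\beta<\beta_1$; here $2<\gamma_1<\gamma_2<k$.
\item[(c)] $N<6$ and $\beta_0<\beta<\beta_1$; here $k<\gamma_1<\gamma_2<2$.
\item[(d)] $\beta=\beta_1$; the roots are $2$ and $k$.
\end{itemize}
We keep $\beta$ fixed and omit it from the notation. The first two theorems describe the solitons.

\begin{thm}\label{smooth}
Let $B>0$ in cases {\rm(a), (b), (d)}, and $B<0$ in case {\rm(c)}. Equation \eqref{ell} with $\varepsilon=1$ has exactly one smooth positive radial solution $f_B$ on $\R^N$ with
\[
f_B(y)=\bar\C(y)\big(1-B|y|^{-\gamma}+o(|y|^{-\gamma})\big)\qquad\text{as }|y|\to\infty,
\]
where $\gamma=\gamma_1$ in cases {\rm(a)--(c)} and $\gamma=2$ in case {\rm(d)}. In case {\rm(d)}, $f_B=(C^*/(nB+|y|^2))^{1/n}$. Except in case {\rm(c)}, $f_B<\bar\C$ and $f_B$ decreases in $B$.
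\end{thm}

\begin{thm}\label{singular}
Let $\beta>\beta_1$ and $B>0$. Equation \eqref{ell} with $\varepsilon=1$ has exactly one positive radial solution $g_B$ on $\R^N\setminus\{0\}$ such that
\[
g_B(y)=\bar\C(y)\big(1+B|y|^{-\gamma_1}+o(|y|^{-\gamma_1})\big)\qquad\text{as }|y|\to\infty
\]
and $|y|^{\alpha/\beta}g_B(y)$ has a limit $K_B\in(0,\infty)$ as $y\to0$. For each $K>0$, equation \eqref{ell} with $\varepsilon=-1$ has a positive radial solution $h_K$ with $h_K\sim K|y|^{-\alpha/\beta}$ at the origin and $h_K\sim D_K|y|^{-(N+2)}$ at infinity, where $D_K>0$.
\end{thm}

Let $U_B$, $V_B$, $W_K$ be the self-similar solutions with profiles $f_B$, $g_B$, $h_K$. To look at a solution $u$ just before and just after time $T$, set
\begin{align*}
\bar u(y,\tau)&=(T-t)^{-\alpha}u\big(y(T-t)^{-\beta},t\big),& t&=T(1-e^{-\tau}),\\
\hat u(y,\tau)&=(t-T)^{-\alpha}u\big(y(t-T)^{-\beta},t\big),& t&=T(1+e^{\tau}).
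\end{align*}
We write $L^1_\mu$ for the space with norm $\|w\|_\mu=\int_{\R^N}|w|\,|x|^{-\mu}dx$. In particular $\|\cdot\|_0$ is the $L^1$ norm. The next two theorems concern solutions that vanish together with their end.

\begin{thm}\label{conv}
In case {\rm(a)} or {\rm(b)}, put $\mu_0=k-\gamma_1>0$. Suppose that $0\le u_0\le U_{B_1}(\cdot,0)$ and $u_0-U_B(\cdot,0)\in L^1_{\mu_0}$ for some $B,B_1>0$. Then $\bar u(\cdot,\tau)\to f_B$ as $\tau\to\infty$, in $L^1_{\mu_0}$ and locally uniformly in $\R^N$.

If $\beta>\beta_1$ and $u_0-U_B(\cdot,0)\in L^1$, then $\|\bar u(\cdot,\tau)-f_B\|_0\le Ce^{-(N\beta-\alpha)\tau}$, and the locally uniform convergence is exponential too.
\end{thm}

The weight $|y|^{-\mu_0}$ is a constant multiple of the weight $\bar\C^{p_0}$ in \cite{DKS}, and bounded integrable functions belong to $L^1_{\mu_0}$. Theorem \ref{conv} therefore contains \cite[Theorem 1.4]{DKS} and the case $\beta>\beta_1$ of \cite[Theorem 1.3]{DKS}.

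\begin{thm}\label{endpoint}
Let $\beta=\beta_1$. Suppose that $0\le u_0\le U_{B_1}(\cdot,0)$ and $u_0-U_B(\cdot,0)\in L^1$ for some $B,B_1>0$. Then $\int(\bar u-f_B)\,dy$ does not depend on $\tau$, and as $\tau\to\infty$:
\begin{itemize}
\item If $N\ge6$, then $\bar u\to f_B$ locally uniformly.
\item If $N<6$, then $\bar u\to f_{B'}$ in $L^1$ and locally uniformly, where $B'$ is the unique number with $\int(u_0-U_{B'}(\cdot,0))\,dx=0$.
\end{itemize}
\end{thm}

The last theorem concerns solutions that outlive their end.

\begin{thm}\label{longer}
Let $\beta>\beta_1$ and $B>0$. Suppose that $u_0\ge0$ is locally bounded, that $u_0-V_B(\cdot,0)\in L^1$, and that $u_0=\C(\cdot,0)(1+O(|x|^{-\gamma_1}))$ at infinity. Then:
\begin{itemize}
\item The extinction time of $u$ exceeds $T$, and $u(\cdot,T)>0$.
\item For each $t<T$, $u(x,t)=\C(x,t)(1+o(1))$ as $|x|\to\infty$.
\item $\bar u\to g_B$ as $\tau\to\infty$, and $\hat u\to h_{K_B}$ as $\tau\to-\infty$. Both limits hold in $L^1$ and locally uniformly in $\R^N\setminus\{0\}$, at an exponential rate.
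\item For each $t>T$, $u(x,t)=O(|x|^{-(N+2)})$ as $|x|\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
We follow the numbering of the arXiv version of \cite{DKS}. Theorem 1.3 there asserts convergence to $f_B$, also in $L^1$, when $\beta=\beta_1$. This is false as stated.
\begin{itemize}
\item If $N<6$, the datum $U_{B'}(\cdot,0)$ with $B'\ne B$ meets the hypotheses, and $\bar u\equiv f_{B'}$.
\item For any $N$, replace $U_B(\cdot,0)$ by zero on a ball. Then $\int(\bar u-f_B)\,dy$ is a nonzero constant, which rules out $L^1$ convergence to $f_B$.
\end{itemize}
Theorem \ref{endpoint} is the corrected statement. In Theorem 1.6 there, uniform convergence to the unbounded function $g_B$ must be read away from the origin. The value $\beta=\beta_1$ is vacuous in that theorem, because $|x|^{-\alpha/\beta}$ is then not locally integrable. We have also corrected misprints: a factor $m$ in $C^*$, and signs in $P$, in $\hat u$, and in the Barenblatt case of Theorem 1.1.
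\end{rem}

\noindent{\em Further discussion.} There are two main simplifications.

First, the proofs of the second order expansion in \cite{DKS,H,HK} take the first order limit from earlier work. They pass to an integral equation and then show, case by case, that the leading coefficient is not zero. We use instead equation \eqref{q} below, which we have not found in the literature. It gives global existence, monotonicity, both orders of the expansion and the sign of $B$ together. The underlying phase plane is classical \cite{K,V}.

Second, convergence in the critical weight is obtained in \cite{DS,DKS} from a strict contraction principle and the dynamical argument of Osher and Ralston \cite{OR}. We need neither. A slightly larger weight gives exponential decay, and the standard device of truncating the data transfers the convergence to the critical weight.

The range of admissible weights already appears in \cite[Section 5.2]{DKS}, where only its endpoint is used. Testing with Newtonian potentials goes back to \cite{P,HP}. Hsu \cite{Hs} recently reached a critical weighted norm through auxiliary superharmonic weights in a related problem. Theorem \ref{endpoint} is essentially known \cite{DS,BBDGV}, and we include a short proof by the relative entropy of \cite{BBDGV}. The barrier and the use of $L^1$ contraction for $\beta>\beta_1$ follow \cite{DKS}.

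Section \ref{sec-ss} sets up the phase plane, and Section \ref{sec-asymp} proves Theorems \ref{smooth} and \ref{singular}. Section \ref{sec-contr} contains the weighted estimate. Theorems \ref{conv} and \ref{endpoint} are proved in Section \ref{sec-conv}, and Theorem \ref{longer} in Section \ref{sec-longer}.

\section{Self-similar solutions}\label{sec-ss}

For a positive radial function $f$, put $r=|y|=e^s$, let a prime denote $d/ds$, and set
\[
z=\Big(\frac f{\bar\C}\Big)^n,\qquad \xi=\frac{z'}{2z}=1+\frac{rf_r}{\theta f},\qquad \eta=1+2\beta\xi .
\]
Since $f^m$ is a constant multiple of $r^{-k}z^{k/2}$, we have
\[
\Delta f^m=r^{-2}f^m(k\xi'+k^2\xi^2-k^2),\qquad
\alpha f+\beta rf_r=\frac{\eta f}n=r^{-2}f^m\,k^2z\eta .
\]
Thus \eqref{ell} becomes
\begin{equation}\label{sys}
z'=2\xi z,\qquad \xi'=k(1-\xi^2-\varepsilon z\eta).
\end{equation}
The dilation $f\mapsto\lambda^\theta f(\lambda\,\cdot)$ is the translation $s\mapsto s+\log\lambda$.

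Let $\varepsilon=1$. The cylinder is the equilibrium $(z,\xi)=(1,0)$. Where $z\ne1$, define
\[
q=\frac{2\xi}{1-z}.
\]
Then $q'=2k-kq\xi-2k\beta zq+zq^2$. Substituting $\xi=q(1-z)/2$ gives
\begin{equation}\label{q}
z'=qz(1-z),\qquad q'=z\,P(q)+(1-z)\,\frac k2\,(4-q^2).
\end{equation}
The lines $z=0$ and $z=1$ are invariant for \eqref{q}. At $q=2$ only the first term of $q'$ survives, and at $q=\gamma_1$ only the second.

\begin{lem}\label{inv}
In cases {\rm(a)} and {\rm(b)}, the rectangle
\[
Q=\{0<z<1,\ q\text{ between }2\text{ and }\gamma_1\}
\]
is forward invariant. In cases {\rm(a)} and {\rm(c)}, so is $\Sigma=\{z>1,\ 0\le q\le\gamma_1\}$. Every orbit in $Q$ or $\Sigma$ exists for all large $s$ and satisfies
\begin{equation}\label{exp}
1-z=Ae^{-\gamma_1s}(1+o(1))\quad\text{as }s\to\infty,\qquad A\neq0 .
\end{equation}
\end{lem}

\begin{proof}
On the side $q=2$ of $Q$, $q'=zP(2)$ has the sign of $\gamma_1-2$. On the side $q=\gamma_1$, $q'$ has the sign of $2-\gamma_1$. For $\Sigma$ we have $q'=2k>0$ at $q=0$, and $q'<0$ at $q=\gamma_1$ because $\gamma_1<2$. This proves the invariance.

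In both regions $z$ moves monotonically toward $1$, and $0\le q\le\gamma_2-\delta$ for some $\delta>0$. The orbit is therefore bounded and global. Since $q'=2k+O(q)$, we have $\liminf q>0$, so $1-z$ decays exponentially. The equation
\[
(q-\gamma_1)'=(q-\gamma_2)(q-\gamma_1)+O(|1-z|)
\]
then shows that $q-\gamma_1$ decays exponentially. Hence $(\log|1-z|+\gamma_1s)'=\gamma_1-qz$ is integrable at $+\infty$, which is \eqref{exp}.
\end{proof}

The next lemma handles the singular end of shrinkers and expanders alike.

\begin{lem}\label{origin}
Let $\varepsilon=\pm1$. Suppose that a solution of \eqref{sys} with $z>0$ satisfies $-C\le\xi\le-c<0$ for all $s$ near $-\infty$. Then $f\sim K|y|^{-\alpha/\beta}$ as $y\to0$, for some $K>0$.
\end{lem}

\begin{proof}
As $s\to-\infty$, $1/z$ decays exponentially. By \eqref{sys},
\[
\Big(s+\beta\log z+\frac{\varepsilon\xi}{kz}\Big)'=\frac\varepsilon z\Big(1-\frac{\xi^2}m\Big),
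\]
so $s+\beta\log z$ has a finite limit. Now use $f=\bar\C z^{1/n}$ and $\alpha/\beta=\theta+1/(n\beta)$.
\end{proof}

\section{Precise asymptotics of the profiles}\label{sec-asymp}

\subsection{The smooth profiles}

\begin{proof}[Proof of Theorem \ref{smooth}]
For each $a>0$, the usual fixed point argument gives a unique smooth radial solution near the origin with $f(0)=a$. These solutions are dilations of one another. The equation gives $f=a(1-\alpha a^nr^2/(2Nm)+O(r^4))$. Hence, as $s\to-\infty$, we have $z\to0$ and
\[
\xi=1-\frac{k(1+2\beta)}Nz+o(z),\qquad q=2+\frac{P(2)}Nz+o(z).
\]
In cases (a) and (b) the orbit thus starts in $Q$, and \eqref{exp} holds with $A>0$. In case (d), $q\equiv2$ solves \eqref{q}. This gives $z=r^2/(nB+r^2)$, which accounts for every value of $a$. In these three cases $z$ increases to $1$, which yields the last assertion of the theorem.

In case (c) we claim that $\xi$ has a zero. Suppose not. Then $z$ increases and $\xi'\le k(1-z)$. So the solution is global, and $z<1$ throughout, since otherwise $\xi$ would become negative. Initially $q>2$, and this persists because $q'=zP(2)>0$ at $q=2$. Consequently $z\to1$. Since $\gamma_2<2$, we have $P(q)\ge cq^2$ on $[2,\infty)$, so $q'\ge cq^2/2$ for large $s$. Then $q$ blows up in finite time, which is impossible while $z<1$. This proves the claim.

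At the first zero of $\xi$ we have $0\ge\xi'=k(1-z)$, and $z\neq1$ because $(1,0)$ is an equilibrium. The orbit is therefore in $\Sigma$, and \eqref{exp} holds with $A<0$.

Finally, \eqref{exp} is the required expansion with $B=A/n$. A dilation multiplies $B$ by $\lambda^{-\gamma_1}$, so each $B$ of the stated sign occurs exactly once.
\end{proof}

\subsection{The singular profiles}

\begin{proof}[Proof of Theorem \ref{singular}]
Note that $2\beta>1$. Let $\varepsilon=1$, and consider the strip $S=\{z\ge z_0,\ |\eta|\le\frac12\}$. In $S$ we have $-\frac3{4\beta}\le\xi\le-\frac1{4\beta}$. So $z$ decreases, and the orbits are graphs solving
\[
\frac{d\xi}{dz}=F(z,\xi):=\frac{k(1-\xi^2-z\eta)}{2\xi z},\qquad
F_\xi=\frac k{2z}\Big(\frac{z-1}{\xi^2}-1\Big).
\]
Take $z_0$ so large that $S\subset\Sigma$, that $F_\xi\ge c>0$ in $S$, and that $\xi'$ has the sign of $-\eta$ on the sides $|\eta|=\frac12$. An orbit can then leave $S$ only through $z=z_0$.

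The orbit through $z=j$, $\eta=0$ is thus a graph in $S$ over $[z_0,j]$. As $j\to\infty$, a subsequence converges to a graph in $S$ over $[z_0,\infty)$. There is only one such graph, because $F_\xi\ge c$ would make two of them separate exponentially in $z$. Along it, $z\to\infty$ corresponds to $s\to-\infty$. Lemma \ref{origin} gives the behavior at the origin, and Lemma \ref{inv} gives \eqref{exp} with $A<0$. By dilation, each $B=-A/n>0$ occurs exactly once on this orbit.

Conversely, suppose that a radial solution behaves like $K|y|^{-\alpha/\beta}$ at the origin. Then $s+\beta\log z$ converges as $s\to-\infty$. Its derivative is $\eta$, so $\eta\to0$ along a sequence $s_j\to-\infty$. The orbit therefore lies in $S$ for all $s$ near $-\infty$, and it is the one just found.

Now let $\varepsilon=-1$. The point $(z,\xi)=(0,-1)$ is a saddle of \eqref{sys}, with eigenvalues $-2$ and $2k$. Its stable manifold is tangent to $\xi+1=k(2\beta-1)z/N$. Near the saddle, the branch with $z>0$ thus lies in the strip $-1<\xi<-\frac1{2\beta}$. We have $\xi'<0$ at $\xi=-1$ and $\xi'>0$ at $\xi=-\frac1{2\beta}$. So the branch stays in the strip as $s\to-\infty$, and Lemma \ref{origin} applies.

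As $s\to\infty$, $\xi+1$ decays exponentially, so $ze^{2s}$ has a positive limit. This says that the profile is asymptotic to $D|y|^{-(N+2)}$. Dilations produce every $K>0$.
\end{proof}

\section{A weighted contraction estimate}\label{sec-contr}

A {\em strong solution} on $[t_1,t_2]$ is a nonnegative distributional solution $u\in C([t_1,t_2];L^1_\loc)$ with $u_t\in L^1_\loc(\R^N\times(t_1,t_2))$. We use three general facts about the fast diffusion equation.

\begin{itemize}
\item[(F1)] Strong solutions that are ordered initially remain ordered. Any two satisfy Kato's inequality $\partial_t|u-v|\le\Delta|u^m-v^m|$ in distributions. See \cite[Theorem 2.3 and its proof]{HP}.
\item[(F2)] For bounded $u_0\not\equiv0$, problem \eqref{fd} has a solution in $C([0,\infty);L^1_\loc)$. It is smooth and positive for $0<t<T^*$, where $T^*\le\infty$ is its extinction time, and it vanishes for $t\ge T^*$. See \cite{HP,BV}.
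\item[(F3)] Solutions with $0\le u\le M$ in a space-time cylinder are H\"older continuous in its interior, with bounds depending only on $N$, $M$ and the cylinders involved. See \cite[Appendix B]{DGV}.
\end{itemize}

By (F3) and interpolation, if a locally uniformly bounded family of solutions converges at a fixed interior time in $L^1_\loc$ to a smooth function, then it converges locally uniformly at that time. Exponential rates are preserved, with a smaller exponent. We apply this to the solutions
\begin{equation}\label{scale}
u_\lambda(x,t)=\lambda^{-\alpha}u(\lambda^{-\beta}x,T+\lambda t),\qquad\lambda\to0 .
\end{equation}
Their values at $t=-1$ and $t=1$ are $\bar u$ and $\hat u$. A bound on $u$ by a self-similar solution gives a bound on $u_\lambda$ that is independent of $\lambda$.

\begin{lem}\label{pot}
Let $u,v$ be strong solutions on $[t_1,t_2]$ that tend to $0$ as $|x|\to\infty$, uniformly in $t$. For $0\le\mu<2k$, the function $I(t)=\|(u-v)(\cdot,t)\|_\mu$ satisfies
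\begin{equation}\label{diss}
I(t_2)+\mu(2k-\mu)\int_{t_1}^{t_2}\!\!\int|u^m-v^m|\,|x|^{-\mu-2}\,dx\,dt\le I(t_1).
\end{equation}
\end{lem}

\begin{proof}
Let $0\le\rho\in C_c^\infty(\R^N)$, and let $\phi$ be its Newtonian potential, so that $-\Delta\phi=\rho$. Let $\chi_R=\chi(\cdot/R)$ be a standard cutoff, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. For large $R$, the function $\Delta(\phi\chi_R)+\rho$ is $O(R^{-N})$ and is supported in $R\le|x|\le2R$. Test Kato's inequality with $\phi\chi_R$ and let $R\to\infty$. Since $u,v\to0$ at infinity, the error disappears:
\[
\int|u-v|(t_2)\,\phi\,dx+\int_{t_1}^{t_2}\!\!\int|u^m-v^m|\,\rho\,dx\,dt\le\int|u-v|(t_1)\,\phi\,dx .
\]
If $\mu>0$, let $\rho$ increase to $\mu(2k-\mu)|x|^{-\mu-2}$, whose potential is $|x|^{-\mu}$. If $\mu=0$, take $\rho$ radial with $\phi(0)=1$, and use the potentials $\phi(\cdot/R)$, which increase to $1$. Monotone convergence gives \eqref{diss}.
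\end{proof}

\begin{prop}\label{decay}
Let $u,v\le\C$ be strong solutions for $0\le t<T$, and let $0\le\mu<2k$. Then
\[
\|(\bar u-\bar v)(\cdot,\tau)\|_\mu\le e^{-\kappa(\mu)\tau}\|(\bar u-\bar v)(\cdot,0)\|_\mu,
\qquad \kappa(\mu)=-\frac{P(k-\mu)}{2k}.
\]
\end{prop}

\begin{proof}
We may assume that $I(0)<\infty$. Since $u,v\le\C$,
\[
|u^m-v^m|\ge m\,\C^{-n}|u-v|=\frac{|x|^2\,|u-v|}{2k(T-t)} .
\]
So \eqref{diss} gives $I'\le-cI/(T-t)$ in distributions, with $c=\mu(2k-\mu)/(2k)$. Hence $I(t)\le(1-t/T)^cI(0)$. It remains to note that $\|\bar u-\bar v\|_\mu=(T-t)^{\beta(N-\mu)-\alpha}I(t)$ and that $c+\beta(N-\mu)-\alpha=\kappa(\mu)$.
\end{proof}

\section{Extinction profile of solutions that vanish at time $T$}\label{sec-conv}

After decreasing $B_1$, we may assume that $B_1\le B$. Every initial datum $v_0$ in this section satisfies $0\le v_0\le U_{B_1}(\cdot,0)$, and $v_0-U_B(\cdot,0)\in L^1_\mu$ for some $\mu\in[0,k)$. Its solution satisfies $v\le U_{B_1}\le\C$ by comparison. It does not vanish before time $T$, by Lemma \ref{pot}, because $U_B(\cdot,t)\notin L^1_\mu$ for $t<T$. So Proposition \ref{decay} applies to any two of these solutions. By (F3) and \eqref{scale}, convergence in $L^1_\loc$ implies locally uniform convergence.

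\subsection{The case $\beta\ne\beta_1$}

\begin{proof}[Proof of Theorem \ref{conv}]
We have $\kappa(\mu_0)=0$. Fix $\mu\in(0,\mu_0)$ with $\gamma_1<k-\mu<\gamma_2$, so that $\kappa(\mu)>0$. Let $v$ be the solution whose datum equals $u_0$ for $|x|<R$ and $U_B(\cdot,0)$ for $|x|\ge R$.

Apply Proposition \ref{decay} to $u,v$ with exponent $\mu_0$, and to $v,U_B$ with exponent $\mu$. On a ball $|y|<\delta$, use instead $|\bar v-f_B|\le\bar\C$. We obtain
\[
\|\bar u(\cdot,\tau)-f_B\|_{\mu_0}\le\|(\bar u-\bar v)(\cdot,0)\|_{\mu_0}
+\delta^{\mu-\mu_0}e^{-\kappa(\mu)\tau}\|\bar v(\cdot,0)-f_B\|_\mu+C\delta^{\gamma_1}.
\]
The norm in the middle term is finite, since $\bar v(\cdot,0)-f_B$ is bounded and compactly supported. Let $\tau\to\infty$, then $\delta\to0$ and $R\to\infty$. This proves the first assertion. The second is Proposition \ref{decay} with $\mu=0$, because $\kappa(0)=N\beta-\alpha$.
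\end{proof}

\subsection{The case $\beta=\beta_1$}

Now $\alpha=N\beta$, so the rescaling preserves integrals. For $B'\neq B$, the difference $f_B-f_{B'}$ has one sign and is of exact order $|y|^{-\theta-2}$ at infinity. It is integrable if and only if $N<6$.

\begin{proof}[Proof of Theorem \ref{endpoint}]
By Lemma \ref{pot}, $\|\bar u-f_B\|_0$ is bounded. On compact subintervals of $[0,T)$,
\[
|u^m-U_B^m|\le U_B^{-n}|u-U_B|\le C(1+|x|^2)|u-U_B| .
\]
Testing the equation for $u-U_B$ with $\chi_R$ and letting $R\to\infty$ shows that $\int(u-U_B)\,dx$ is conserved.

If $N<6$, the map $B'\mapsto\int(u_0-U_{B'}(\cdot,0))\,dx$ is continuous and strictly increasing. It is nonpositive at $B_1$ and tends to $+\infty$, so it has a unique zero. We rename that zero $B$.

\smallskip
{\em Step 1.} Suppose in addition that $u_0\ge U_{B_2}(\cdot,0)$ for some $B_2\ge B$. Then $f_{B_2}\le\bar u\le f_{B_1}$, so
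\[
\pi:=C^*(\bar u^{-n}-f_B^{-n})=C^*\bar u^{-n}-|y|^2-nB
\]
is bounded. The rescaled equation reads
\[
\bar u_\tau=\Delta\bar u^m+\beta\operatorname{div}(y\bar u)=-\tfrac\beta2\operatorname{div}(\bar u\nabla\pi).
\]
Put $H=C^*\int_{f_B}^{\bar u}(f_B^{-n}-\sigma^{-n})\,d\sigma$. Then $0\le H\le|\pi||\bar u-f_B|$ and $H_\tau=-\pi\bar u_\tau$. Integration by parts and Young's inequality give
\[
\frac d{d\tau}\int H\chi_R^2+\frac\beta4\int\bar u|\nabla\pi|^2\chi_R^2
\le\beta\int\bar u\pi^2|\nabla\chi_R|^2\le C\int_{|y|>R}|\bar u-f_B| .
\]
In the last step we used $\bar u|\pi|\le(nB+|y|^2)|\bar u-f_B|$. Integrating over $[1,\tau]$ and letting $R\to\infty$, then $\tau\to\infty$, we find
\[
\int_1^\infty\!\!\int\bar u|\nabla\pi|^2\,dy\,d\tau<\infty .
\]

Let $\tau_j\to\infty$. By (F3), a subsequence of $\bar u(y,\tau_j+\tau)$ converges locally uniformly in $(y,\tau)$. By the last estimate and the bound $\bar u\ge f_{B_2}$, the continuous limit of $\pi$ does not depend on $y$. So $\bar u(\cdot,\tau_j)\to f_{B''}$ for some $B''\in[B_1,B_2]$.

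If $N\ge6$, Fatou's lemma gives $f_{B''}-f_B\in L^1$, so $B''=B$. If $N<6$, the difference $\bar u-f_B$ is dominated by $f_{B_1}-f_{B_2}\in L^1$. The convergence then holds in $L^1$, and the conserved integral gives $B''=B$.

\smallskip
{\em Step 2.} In general, let $u^j$ start from $\max(u_0,U_j(\cdot,0))$, where $j>B$. Since
\[
0\le u^j(\cdot,0)-u_0\le\min\big(U_j(\cdot,0),\,|u_0-U_B(\cdot,0)|\big),
\]
we have $\delta_j:=\|u^j(\cdot,0)-u_0\|_0\to0$. Lemma \ref{pot} gives $\|\bar u^j-\bar u\|_0\le\delta_j$ for all $\tau$. By Step 1, $\bar u^j$ converges locally uniformly to $f_B$ if $N\ge6$. If $N<6$, it converges in $L^1$ to a profile at $L^1$ distance $\delta_j$ from $f_B$. Letting $j\to\infty$, we get $\bar u\to f_B$ in $L^1_\loc$, and in $L^1$ if $N<6$.
\end{proof}

\section{Solutions that outlive their cylindrical end}\label{sec-longer}

Let $\beta>\beta_1$, so that $\theta<\alpha/\beta<N$. Define $Z_B$ to be $V_B$ for $t<T$, $K_B|x|^{-\alpha/\beta}$ for $t=T$, and $W_{K_B}$ for $t>T$. By Theorem \ref{singular}, $Z_B$ is continuous for $x\ne0$, and
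\begin{equation}\label{Z}
Z_B(x,t)\le C\big(|x|^{-\theta}+|x|^{-\alpha/\beta}\big)\qquad\text{for }t\ge0 .
\end{equation}
Hence $Z_B\in C([0,\infty);L^1_\loc)$. Since $\eta$ is bounded along both profiles, $|\partial_tZ_B|\le CZ_B/|T-t|$. Cutting out a ball $|x|<\delta$ in the weak formulation produces an error $O(\delta^{N-2-m\alpha/\beta})$, which tends to $0$ because $mN<N-2$.

So $Z_B$ is a strong solution on $[0,T]$ and on each $[T,t]$. We apply (F1) and Lemma \ref{pot} on these intervals in turn. In particular, $W_K$ is the unique strong solution issuing from $K|x|^{-\alpha/\beta}$, which is the expander of \cite{V}.

\begin{proof}[Proof of Theorem \ref{longer}]
The hypotheses give a constant $L$ with
\[
(u_0/\C(\cdot,0))^n\le\min(L,\,1+L|x|^{-\gamma_1})\qquad\text{on }\R^N .
\]
For the singular shrinker, $z>1$, $z\to\infty$ at the origin, and \eqref{exp} holds. So for some $c>0$,
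\[
(V_B(\cdot,0)/\C(\cdot,0))^n\ge\min(L,\,1+c|x|^{-\gamma_1}).
\]
A dilation makes $c$ as large as we like. Hence $u_0\le V_{B_1}(\cdot,0)$ for some $B_1$. By comparison and Lemma \ref{pot},
\begin{equation}\label{two}
u\le Z_{B_1},\qquad \|(u-Z_B)(\cdot,t)\|_0\le M:=\|u_0-V_B(\cdot,0)\|_0
\end{equation}
for all finite $t\le T^*$. The four assertions follow from \eqref{two}.

For $t\le T$ we have $Z_B(\cdot,t)\notin L^1$, so $u(\cdot,t)\not\equiv0$. Thus $T^*>T$, and $u(\cdot,T)>0$ by (F2). For $t>T$, the bound $u\le W_{K_{B_1}}$ gives $u=O(|x|^{-(N+2)})$.

Rescaling the second inequality in \eqref{two} gives
\[
\|\bar u-g_B\|_0\le M(T-t)^{N\beta-\alpha},\qquad
\|\hat u-h_{K_B}\|_0\le M(t-T)^{N\beta-\alpha}.
\]
The first inequality bounds the solutions \eqref{scale} away from $x=0$. So the convergence is also locally uniform there, with an exponential rate.

Finally, fix $0<t<T$, and consider the solutions $R^\theta u(Rx,t)$ for $R\ge1$. By \eqref{Z} and \eqref{two}, they are locally uniformly bounded away from $x=0$. Their $L^1$ distance from $R^\theta V_B(Rx,t)$ is at most $MR^{\theta-N}\to0$, and $R^\theta V_B(Rx,t)\to\C(x,t)$ locally uniformly for $x\neq0$. By (F3), $R^\theta u(Rx,t)\to\C(x,t)$ uniformly on $|x|=1$. This is the assertion about the cylindrical end.
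\end{proof}

\end{document}
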